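\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\let\class=\mathsf
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vv}{\overline{v}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{law}[Theorem]{Definition}
\newtheorem{problem}{Problem}

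\begin{document}
\title{Varieties of Brouwerian algebras and structural completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brouwerian algebra is a subreduct of a Heyting algebra in the language without $0$. Citkin asked whether a variety of Brouwerian algebras can be structurally complete without being hereditarily so. We give an example generated by an algebra with $27$ elements. We then prove that every proper variety of Brouwerian algebras is contained in a continuum of structurally complete ones. As a consequence, there is a continuum of structurally complete positive logics with the finite model property, and a continuum without it.
\end{abstract}

\maketitle

\section{Introduction}

The admissible rules of intuitionistic logic are very sensitive to the choice of connectives. In the implicational fragment they are all derivable \cite{Pr72}, but this fails in the presence of disjunction, even if negation is left out \cite{Mi76}. The axiomatic extensions of the $\langle \land,\lor,\to,1\rangle$-fragment of intuitionistic logic are known as \textit{positive logics}. They correspond to the varieties of \textit{Brouwerian algebras}, i.e.\ of $\langle \land,\lor,\to,1\rangle$-subreducts of Heyting algebras (see the Appendix). This paper is about the structurally complete members of the lattice of these varieties.

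We use the algebraic formulation of structural completeness \cite{Be91}; see \cite{AC24,AU23,Ry97} for the general theory. Let $\class{K}$ be a quasi-variety and $\Fm_{\class{K}}(\omega)$ its free algebra on countably many generators. A quasi-equation is \textit{admissible} in $\class{K}$ if it holds in $\Fm_{\class{K}}(\omega)$. Then
\begin{enumerate}[1.]
\item $\class{K}$ is \textit{structurally complete} (SC) if its admissible quasi-equations hold in all its members;
\item $\class{K}$ is \textit{hereditarily structurally complete} (HSC) if all its subquasi-varieties are SC.
\end{enumerate}

\begin{Theorem}[Bergman \cite{Be91}]\label{Thm:Bergman}
A variety $\class{K}$ is SC if and only if each of its subdirectly irreducible members embeds into an ultrapower of $\Fm_{\class{K}}(\omega)$.
\end{Theorem}

Citkin characterized the HSC varieties of Heyting algebras \cite{Ci78} and, later, those of Brouwerian algebras \cite{Ci20}; see \cite{BM23} for proofs by duality. A variety of Brouwerian algebras is HSC exactly when it omits two particular finite algebras. Such varieties are locally finite, and there are only countably many of them. For Heyting algebras it has long been known that SC is weaker than HSC, as witnessed by Medvedev's logic \cite{Pr76}. However, this example depends on negation, and its positive fragment is just that of intuitionistic logic. In \cite{Ci20} Citkin left the following question open:
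\begin{quote}
Is there a structurally complete positive logic that is not hereditarily structurally complete?
\end{quote}
To the best of our knowledge, it has not been answered since.

Our approach comes from Moraschini's solution of the corresponding problem for the negation-free subreducts of K4-algebras \cite{Mo19}. His idea is to determine which small algebras can occur inside free algebras. Certain three-element algebras never do, so by Theorem \ref{Thm:Bergman} they are omitted by all SC varieties. The few varieties that survive are generated by subalgebras of their free algebras. As a result, SC and HSC coincide for varieties of positive K4-algebras, and only three non-trivial varieties have these properties.

We apply the same test to Brouwerian algebras, where its outcome is the opposite. The algebra of upsets of the fork with three prongs cannot be embedded into the free algebra of the variety it generates (Lemma \ref{Lem:Fork}). But it can be embedded into the free algebra of a slightly larger variety, which turns out to be SC (Theorem \ref{Thm:Example}). This answers Citkin's question. Our main result shows that the same can be done for every finite algebra, and indeed for every proper variety: each of them is contained in $2^{\aleph_0}$ SC varieties (Theorem \ref{Thm:Main} and Corollary \ref{Cor:Cofinal}). Thus structural completeness excludes no finite Brouwerian algebra, and implies no non-trivial equation. It does not imply the finite model property either (Corollary \ref{Cor:FMP}).

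To embed an algebra into a free one, we place on top of its dual poset a finite configuration, called a \textit{marker}, which can be recognized by a term. Starting from the marker, the generators of the algebra become definable. The quotients of the enlarged algebra are then treated in the same way, with new markers. Ladder-like posets whose points are named by terms are a classical tool \cite{Fi74,Ja68,Ni60}, and the terms $\chi_N$ that we use are of a kind familiar from the study of Medvedev's logic.

\section{Preliminaries}

Our terminology for universal algebra is that of \cite{BS81}. The variety generated by a class $\class{G}$ is denoted by $\VVV(\class{G})$. A \textit{valuation} in an algebra $\A$ is a homomorphism from the algebra of terms to $\A$. A variety has the \textit{finite model property} (FMP) if it is generated by its finite members. An algebra is \textit{residually finite} if its elements are separated by homomorphisms to finite algebras. The free algebras of a variety with the FMP are residually finite, and so are their subalgebras.

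All languages in this paper are finite. Hence, by \L o\'s's Theorem, a finite algebra that embeds into an ultrapower of $\A$ embeds into $\A$. As in \cite{Mo19}, we combine this with Theorem \ref{Thm:Bergman}:

\begin{Lemma}\label{Lem:Necessary}
Every finite subdirectly irreducible member of an SC variety $\class{K}$ embeds into $\Fm_{\class{K}}(\omega)$.
\end{Lemma}

Embeddings into free algebras will be obtained as follows.

\begin{Lemma}\label{Lem:Test}
Let $\class{K}=\VVV(\class{G})$ for a set of algebras $\class{G}$. Let $\C$ be an algebra generated by elements $z_y$, and let $\varphi_y$ be terms, where $y$ ranges over a set $Y$. Suppose that for every valuation $v$ in a member $\G$ of $\class{G}$ there is a homomorphism $f_v\colon \C\to\G$ such that $f_v(z_y)=v(\varphi_y)$ for all $y\in Y$. If some $f_v$ is injective, then $\C$ embeds into $\Fm_{\class{K}}(\omega)$.
\end{Lemma}

\begin{proof}
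The valuations $v$ jointly embed $\Fm_{\class{K}}(\omega)$ into a product of members of $\class{G}$. The maps $f_v$ jointly embed $\C$ into the same product. The second embedding sends the generators of $\C$, and hence all of $\C$, into the image of the first.
\end{proof}

\section{Algebras and posets}

\begin{law}
A \textit{Brouwerian algebra} is a structure $\langle A,\land,\lor,\to,1\rangle$, where $\langle A,\land,\lor\rangle$ is a lattice with greatest element $1$, and $a\land b\leq c$ is equivalent to $a\leq b\to c$. A variety of Brouwerian algebras is \textit{proper} if it does not contain all of them.
\end{law}

We recall some standard facts \cite{BM23,ChZa97}. The upsets of a poset $P$ form a Brouwerian algebra $\Up(P)$ with operations $\cap$, $\cup$, $P$ and
\[
U\to V\coloneqq P\sm\dn(U\sm V).
\]
The empty set is an element of $\Up(P)$, but not a constant. Every Brouwerian algebra $\A$ embeds into $\Up(X)$, where $X$ is the poset of its proper prime filters, by sending $a$ to the set of those that contain $a$. The variety of all Brouwerian algebras is generated by the algebras $\Up(P)$ with $P$ finite and \textit{rooted}, i.e.\ with a least element. A homomorphism is injective exactly when it sends no element other than $1$ to $1$. If $P$ is finite, then $\Up(P)$ is generated by the sets $P\sm\dn p$ with $p\in P$.

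\begin{law}
A \textit{partial p-morphism} from $P$ to $Q$ is an order-preserving map $f\colon D\to Q$, where $D$ is a downset of $P$, such that whenever $f(u)\leq p$ there is $u'\in D$ with $u\leq u'$ and $f(u')=p$.
\end{law}

\begin{Lemma}\label{Lem:Dual}
If $f$ is a partial p-morphism from $P$ to $Q$, then $f^{*}(V)\coloneqq P\sm f^{-1}[Q\sm V]$ defines a homomorphism $f^{*}\colon\Up(Q)\to\Up(P)$. If $f$ is onto, then $f^{*}$ is injective.
\end{Lemma}

\begin{proof}
The definition gives $f^{-1}[\dn Z]=\dn f^{-1}[Z]$ for all $Z\subseteq Q$. Hence $f^{*}(V)$ is an upset. Since $f^{*}(U)\sm f^{*}(V)=f^{-1}[U\sm V]$, it also follows that $f^{*}$ preserves $\to$. The rest is clear.
\end{proof}

Two special cases will be used repeatedly.
\begin{enumerate}[1.]
\item \textit{Restriction.} If $U$ is an upset of $P$, then $V\mapsto V\cap U$ is a homomorphism from $\Up(P)$ onto $\Up(U)$. The image of a subalgebra $\G$ of $\Up(P)$ is denoted by $\G\res U$.
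\item \textit{Extension.} If $D$ is a downset of $P$, then $V\mapsto V\cup(P\sm D)$ is an embedding of $\Up(D)$ into $\Up(P)$.
\end{enumerate}

\begin{Lemma}\label{Lem:Sufficient}
Let $\class{K}=\VVV(\class{G})$, where $\class{G}$ consists of algebras of upsets. Suppose that whenever $\G\in\class{G}$, $U\in G$ and $u\in U$, there is an upset $U'$ such that $u\in U'\subseteq U$ and $\G\res U'$ embeds into $\Fm_{\class{K}}(\omega)$. Then $\class{K}$ is SC.
\end{Lemma}

\begin{proof}
In Brouwerian algebras every quasi-equation is equivalent to one of the form $\varphi\thickapprox 1\Rightarrow\psi\thickapprox 1$. If this fails in $\class{K}$, so does the equation $\varphi\to\psi\thickapprox 1$. Then there are a valuation $v$ in some $\G\in\class{G}$ and a point $u\in v(\varphi)\sm v(\psi)$. Take $U'$ as in the statement, for $U=v(\varphi)$. The quasi-equation fails in $\G\res U'$, and therefore in $\Fm_{\class{K}}(\omega)$.
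\end{proof}

Given a valuation $v$ in $\Up(P)$, we write $\vv(\varphi)\coloneqq P\sm v(\varphi)$, and say that the points of this downset \textit{refute} $\varphi$. Let $[w]\coloneqq\{1,\dots,w\}$ with $w \geq 3$, and let $i^{c}\coloneqq[w]\sm\{i\}$. For a non-empty $N\subsetneq[w]$ we define
\[
\chi_N(\varphi_1,\dots,\varphi_w)\coloneqq\bigwedge_{i\notin N}\varphi_i\to\bigvee_{i\in N}\varphi_i .
\]
By the definition of $\to$ in $\Up(P)$,
\begin{equation}\label{Eq:Chi}
\vv\big(\chi_N(\varphi_1,\dots,\varphi_w)\big)=\dn\big\{u\in P:\{i: u\in\vv(\varphi_i)\}=N\big\}.
\end{equation}
In particular, if $x_1,\dots,x_w$ are variables, then $\vv(\chi_{i^{c}}(x_1,\dots,x_w))=\dn C_i$, where
\[
C_i\coloneqq v(x_i)\sm\bigcup_{j\ne i}v(x_j).
\]
Since each $v(x_i)$ is an upset, we have:

\begin{Fact}\label{Fact:Incomparable}
If $i\ne j$, no point of $C_i$ lies below or is equal to a point of $C_j$.
\end{Fact}

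\section{A finitely generated example}\label{Sec:Example}

Let $F$ be the poset consisting of a root and three maximal points $p_1,p_2,p_3$.

\begin{Lemma}\label{Lem:Fork}
$\VVV(\Up(F))$ is not SC. Hence no variety containing $\Up(F)$ is HSC.
\end{Lemma}

\begin{proof}
Let $\class{K}\coloneqq\VVV(\Up(F))$ and $z_i\coloneqq F\sm\dn p_i$. The algebra $\Up(F)$ is subdirectly irreducible, because $z_1\lor z_2$ is its greatest element other than $1$. By Lemma \ref{Lem:Necessary}, it is enough to show that there is no embedding $e\colon\Up(F)\to\Fm_{\class{K}}(\omega)$. Suppose the contrary, and let $\varphi_i$ be a term representing $e(z_i)$. As $z_3\leq z_1\lor z_2$ and $z_1\to z_3=z_3$, we have
\begin{equation}\label{Eq:Fork}
\class{K}\vDash\varphi_3\leq\varphi_1\lor\varphi_2\quad\text{and}\quad\class{K}\vDash\varphi_1\to\varphi_3\thickapprox\varphi_3 .
\end{equation}
There is a valuation $v$ in $\Up(F)$ with $v(\varphi_1\lor\varphi_2)\ne F$. The endomorphism of $\Up(F)$ induced by $e$ and $v$ is then injective, and so it is an automorphism. After permuting the maximal points, we may assume that $v(\varphi_i)=z_i$ for each $i$.

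Define a valuation $v'$ as follows. At $p_1$ and $p_2$ the variables behave as under $v$, at $p_3$ they behave as at $p_2$, and at the root they are all refuted. Whether a maximal point refutes a term depends only on the variables it refutes. Hence $v'(\varphi_1)=\{p_2,p_3\}$, $v'(\varphi_2)=\{p_1\}$ and $\{p_1,p_2,p_3\}\subseteq v'(\varphi_3)$. The first part of (\ref{Eq:Fork}) gives $v'(\varphi_3)=\{p_1,p_2,p_3\}$. But $v'(\varphi_1\to\varphi_3)=F$, against the second part.
\end{proof}

Now let $E$ be the poset in Figure \ref{Fig:E}. It has a root $r$ and a point $p_S$ for each non-empty $S\subseteq\{1,2,3\}$. The points $p_S$ with $|S|\geq 2$ are pairwise incomparable, and $p_S<p_i$ exactly when $i\in S$. The algebra $\Up(E)$ has $27$ elements.

\begin{figure}[ht]
\[
\xymatrix@R=24pt@C=18pt{
p_1 && p_2 && p_3\\
p_{12}\ar@{-}[u]\ar@{-}[urr] & p_{13}\ar@{-}[ul]\ar@{-}[urrr] && p_{123}\ar@{-}[ulll]\ar@{-}[ul]\ar@{-}[ur] & p_{23}\ar@{-}[ull]\ar@{-}[u]\\
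&& r\ar@{-}[ull]\ar@{-}[ul]\ar@{-}[ur]\ar@{-}[urr] &&
}
\]
\caption{The poset $E$}\label{Fig:E}
\end{figure}

\begin{Theorem}\label{Thm:Example}
The variety $\class{K}\coloneqq\VVV(\Up(E))$ is SC, but not HSC.
\end{Theorem}

\begin{proof}
Since $\up p_{123}\cong F$, the variety $\class{K}$ contains $\Up(F)$ and is not HSC. Every principal upset of $E$ is isomorphic to a downset of $E$, so its algebra of upsets embeds into $\Up(E)$. By Lemma \ref{Lem:Sufficient}, it therefore suffices to embed $\Up(E)$ into $\Fm_{\class{K}}(\omega)$.

For $\{i,j,k\}=\{1,2,3\}$ we set
\begin{align*}
\varphi_i&\coloneqq x_i\to(x_j\lor x_k), & \varphi_{ij}&\coloneqq\varphi_k\to(\varphi_i\lor\varphi_j),\\
\varphi_{123}&\coloneqq\varphi_1\lor\varphi_2\lor\varphi_3, & \varphi_r&\coloneqq\varphi_{12}\lor\varphi_{13}\lor\varphi_{23}.
\end{align*}
We regard these terms as indexed by the points of $E$. We claim that for every valuation $v$ in $\Up(E)$ there is a partial p-morphism $f$ from $E$ to $E$ such that
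\begin{equation}\label{Eq:Example}
\vv(\varphi_p)=f^{-1}[\dn p]\quad\text{for all }p\in E.
\end{equation}
Let $s(u)\coloneqq\{i:u\in\vv(\varphi_i)\}=\{i:u\in\dn C_i\}$. By Fact \ref{Fact:Incomparable}, we have $s(u)=\{i\}$ for $u\in C_i$. There are two cases.

First suppose that there are $u<u'$ with $|s(u)|=3$ and $|s(u')|=2$, say $s(u')=\{i,j\}$. Then $u'$ lies strictly below a point of $C_i$ and a point of $C_j$. These two points are maximal, because chains in $E$ have at most three elements. The only point incomparable with both of them is the third maximal point, so it belongs to the non-empty set $C_k$. By Fact \ref{Fact:Incomparable} again, $C_1,C_2,C_3$ are the singletons of the three maximal points, in some order. Let $f$ be the automorphism of $E$ that sends the point of each $C_i$ to $p_i$. Then (\ref{Eq:Example}) follows from (\ref{Eq:Chi}).

Next suppose that there are no such $u,u'$. Put $f(u)\coloneqq p_{s(u)}$ whenever $s(u)\ne\emptyset$. The domain of $f$ is a downset, and $f$ is order-preserving by assumption. If $i\in s(u)$, then $u$ lies below a point of $C_i$, whose image is $p_i$. Hence $f$ is a partial p-morphism. By (\ref{Eq:Chi}) and the assumption, $\vv(\varphi_{ij})=\{u:s(u)=\{i,j\}\}$. It follows that $\vv(\varphi_r)=\emptyset$. Since $r$ is not in the range of $f$, we obtain (\ref{Eq:Example}), and the claim is proved.

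Condition (\ref{Eq:Example}) says that $f^{*}(E\sm\dn p)=v(\varphi_p)$. When $v(x_i)=\{p_i\}$ for each $i$, the map $f$ is the identity. Thus Lemma \ref{Lem:Test} gives the desired embedding.
\end{proof}

\section{Towers and scaffolds}

In this section we introduce posets in which a single antichain suffices to name, by means of terms, a large set of points below it. Fix $n\geq 1$ and put $w\coloneqq 3n+4$.

A \textit{code} is a pair $\langle\ell,N\rangle$, where $\ell$ is a positive integer, called its \textit{tier}, and $N\subseteq[w]$ satisfies $2\leq|N|\leq w-1$. We let $\langle\ell,N\rangle\leq\langle\ell',N'\rangle$ when one of the following holds:
\[
\ell'=\ell\text{ and }N\supseteq N';\qquad \ell'=\ell+1\text{ and }N\nsubseteq N';\qquad \ell'\geq\ell+2.
\]
This is a partial order. For transitivity, the only case to check is that of three codes in two consecutive tiers, and there it is enough to note that $N\nsubseteq N'$ is preserved when $N$ grows or $N'$ shrinks.

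We write $a(\ell,i)\coloneqq\langle\ell,i^{c}\rangle$. The antichain $\{a(\ell,i):i\in[w]\}$ is the $\ell$th \textit{row}, and the codes that belong to no row are called \textit{side points}. Observe that
\[
\langle\ell,N\rangle\leq a(\ell+1,i)\Longleftrightarrow i\in N.
\]

\begin{law}
A \textit{tower} of height $h$ is a subposet of the codes of tier $\leq h$ that contains the first $h$ rows and satisfies the following conditions:
\begin{enumerate}[1.]
\item $n+1\leq|N|\leq w-n-1$ for each of its side points $\langle\ell,N\rangle$.
\item It has at most $n$ side points in each tier.
\item It does not have side points in two consecutive tiers.
\end{enumerate}
\end{law}

\begin{Lemma}\label{Lem:Rows}
In a tower, every antichain with $w$ elements is a row.
\end{Lemma}

\begin{proof}
Let $Z$ be an antichain. It is contained in two consecutive tiers. Points $a(\ell,i)$ and $a(\ell+1,j)$ are incomparable only when $i=j$. So if $Z$ has no side points, it is contained in a row or has two elements.

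Suppose that $Z$ contains a side point $\langle\ell,N\rangle$. By conditions 2 and 3, it contains at most $n$ side points. The points of the rows that are incomparable with $\langle\ell,N\rangle$ are the $a(\ell,i)$ with $i\in N$ and the $a(\ell+1,j)$ with $j\notin N$. Each point of the first kind lies below each point of the second. Hence, by condition 1,
\[
|Z|\leq n+\max\{|N|,w-|N|\}\leq w-1.\qedhere
\]
\end{proof}

Let $\A$ be a Brouwerian algebra with distinguished generators $g_1,\dots,g_m$, where $m\geq 1$. We identify $\A$ with a subalgebra of $\Up(X)$, where $X$ is its poset of proper prime filters. The meet of the generators is the least element of $\A$, so $\emptyset\in A$.

\begin{law}
Let $T$ be a tower of height $\geq m+1$ with no side points of tier $\leq m+1$. The \textit{scaffold} over $\A$ with tower $T$ is the disjoint union
\[
P\coloneqq X\cup\{c_1,\dots,c_m\}\cup T,
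\]
in which $X$ and $T$ keep their orders, and the only other strict relations are:
\begin{enumerate}[1.]
\item $u<y$ for all $u\in X$ and $y\in T$;
\item $u<c_b$ for $u\in X\sm g_b$;
\item $c_b<y$ for those $y\in T$ with $\langle b,\{1,2\}\rangle\leq y$.
\end{enumerate}
The points $c_b$ are the \textit{tags}, and $\langle b,\{1,2\}\rangle$ is the code of $c_b$. We put
\[
Y\coloneqq P\sm X\quad\text{and}\quad P^{\sharp}\coloneqq\{V\in\Up(P):V\cap X\in A\}.
\]
The scaffold is \textit{bare} if $T$ has height $m+1$.
\end{law}

Thus $P$ is a poset, $T$ and $Y$ are finite upsets, and the points of $Y$ have pairwise different codes. Every point of $P\sm T$ lies below every point of $T$ of tier $\geq m+2$.

\begin{Lemma}\label{Lem:Algebra}
\
\begin{enumerate}[\normalfont 1.]
\item $P^{\sharp}$ is a subalgebra of $\Up(P)$.
\item The members of $P^{\sharp}$ that include $Y$ form a subalgebra isomorphic to $\A$.
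\item $P^{\sharp}$ is generated by the sets $P\sm\dn y$ with $y\in Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. For $y\in Y$, the set $X\sm\dn y$ is $\emptyset$ or one of the $g_b$, so it belongs to $A$. If $U,V\in P^{\sharp}$, then $(U\to V)\cap X$ is the intersection of $(U\cap X)\to^{\A}(V\cap X)$ with the finitely many sets $X\sm\dn y$ such that $y\in Y\cap(U\sm V)$. Hence $U\to V\in P^{\sharp}$. Closure under the other operations is clear.

2. This subalgebra is the image of $\A$ under extension from the downset $X$.

3. The sets in question belong to $P^{\sharp}$. Let $\B$ be the subalgebra they generate. The points lying below the whole first row are exactly those of $X$. Hence $Y=\bigcup_i(P\sm\dn a(1,i))$ belongs to $B$, and so does each $g_b\cup Y=(P\sm\dn c_b)\cup Y$. By point 2, $\B$ contains all members of $P^{\sharp}$ that include $Y$. Finally, every $V\in P^{\sharp}$ is the intersection of $V\cup Y$ with the sets $P\sm\dn y$ such that $y\in Y\sm V$.
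\end{proof}

The \textit{trace} of a point $u\in P$ on the $\ell$th row is $\{i:u\leq a(\ell,i)\}$. The points of $X$ have trace $[w]$ on all rows. A point with code $\langle\ell,N\rangle$ has trace $N$ on row $\ell+1$, trace $[w]$ on the higher rows, and a trace of size at most one on the others. This gives:

\begin{Fact}\label{Fact:Trace}
Let $2\leq|N|\leq w-1$. A point of $P$ has trace $N$ on the $\ell$th row of $T$ if and only if it has code $\langle\ell-1,N\rangle$.
\end{Fact}

For $j\geq 0$ and $2\leq|N|\leq w-1$, we define terms in the variables $x_1,\dots,x_w$:
\[
q(0,N)\coloneqq\chi_N(x_1,\dots,x_w),\qquad q(j+1,N)\coloneqq\chi_N\big(q(j,1^{c}),\dots,q(j,w^{c})\big).
\]

\begin{Lemma}\label{Lem:Reading}
Let $v$ be a valuation in $\Up(P)$ such that each set $C_i$ meets $T$. There are a tier $t$ and a permutation $\sigma$ of $[w]$ such that $C_i\cap T=\{a(t,\sigma(i))\}$ for all $i$. Moreover, for all $j\geq 1$ and $N$:
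\begin{enumerate}[\normalfont 1.]
\item $q(j,N)$ is refuted at a point of $T$ if and only if $\langle t-j,\sigma[N]\rangle\in T$.
\item If $t\geq m+2$ and $y\in Y$ has code $\langle t-j,\sigma[N]\rangle$, then $\vv(q(j,N))=\dn y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $u_i\in C_i\cap T$. By Fact \ref{Fact:Incomparable} and Lemma \ref{Lem:Rows}, these points form a row, say $u_i=a(t,\sigma(i))$. If we replace one $u_i$ by any point of $C_i\cap T$, we obtain a row that shares $w-1$ points with the first, and is therefore the same. Hence $C_i\cap T=\{u_i\}$. If $t\geq m+2$, the points of $P\sm T$ lie below the whole $t$th row, so $C_i=\{u_i\}$ by Fact \ref{Fact:Incomparable}.

For point 1 let $Q\coloneqq T$, and for point 2 let $Q\coloneqq P$. We work in $\Up(Q)$, with the restriction of $v$. In both cases,
\begin{equation}\label{Eq:Induction}
\vv(q(j,i^{c}))=\dn a(t-j,\sigma(i))\quad\text{for all }i\in[w]
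\end{equation}
holds for $j=0$. Suppose that it holds for some $j<t$. Then $\{i:u\in\vv(q(j,i^{c}))\}=N$ exactly when $u$ has trace $\sigma[N]$ on row $t-j$. By (\ref{Eq:Chi}) and Fact \ref{Fact:Trace}, the set $\vv(q(j+1,N))$ is $\dn y$ if a point $y\in Q$ has code $\langle t-j-1,\sigma[N]\rangle$, and is empty if there is no such point. Taking $N=i^{c}$, we obtain (\ref{Eq:Induction}) for $j+1$, provided that $j+1<t$. If $j+1=t$, none of the terms $q(t,N)$ is refuted anywhere, and by (\ref{Eq:Chi}) the same is true of all later terms.
\end{proof}

\section{Markers}\label{Sec:Markers}

Fix a proper variety $\class{W}$ of Brouwerian algebras. There are a term $\eta(y_1,\dots,y_r)$, a finite rooted poset $H$ and upsets $Z_1,\dots,Z_r$ of $H$ such that
\[
\class{W}\vDash\eta\thickapprox 1\quad\text{and}\quad\eta(Z_1,\dots,Z_r)\ne H.
\]
We may assume that the universe of $H$ is $\{1,\dots,n\}$, and we apply the previous section with this $n$. A marker will contain a copy of $H$. This ensures that it cannot be mistaken for a part of the dual of a member of $\class{W}$.

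Consider the following subsets of $[w]$, where $1\leq s\leq w-n$, $p\in H$, and $\up p$ is computed in $H$:
\begin{align*}
J_s&\coloneqq\{s,\dots,s+n\}, & L&\coloneqq\{1,\dots,n+2\},\\
N_p&\coloneqq\up p\cup\{n+1,\dots,2n+3\}, & L'&\coloneqq\{1,\dots,n+3\}.
\end{align*}
The sets $J_s$, $L$, $L'$ have sizes $n+1$, $n+2$, $n+3$ respectively, and $n+4\leq|N_p|\leq 2n+3=w-n-1$. For $k\geq w$ we define
\[
\Lambda_k\coloneqq\{\langle 2,L\rangle\}\cup\{\langle 2+2s,J_s\rangle:1\leq s\leq w-n\}\cup\{\langle 2^{k}-6,L'\rangle\}.
\]
Since $k\geq w\geq 7$, we have $2+2(w-n)<2^{k}-6$.

\begin{law}
To \textit{add the marker} $k\geq w$ to a scaffold of height $h$ is to put $t\coloneqq h+2^{k}$ and to add to its tower the rows $h+1,\dots,t$ and the side points
\[
\langle t-j,N\rangle\text{ for }\langle j,N\rangle\in\Lambda_k,\qquad\langle t-2^{k}+2,N_p\rangle\text{ for }p\in H.
\]
The \textit{top} and the \textit{bottom} of the marker are the tiers $t$ and $h+1$. A \textit{marked scaffold} is obtained from a bare scaffold over a finitely generated member of $\class{W}$ by successively adding finitely many pairwise different markers, possibly none.
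\end{law}

The tiers of all side points of a marked scaffold have the same parity, so the definition of a tower is respected. If $P'$ is obtained from $P$ by adding markers, then $P$ is a downset of $P'$, and extension embeds $P^{\sharp}$ into $(P')^{\sharp}$.

The marker $k$ is recognized by the last of the following terms, where $1\leq e\leq r$:
\begin{align*}
\gamma_k&\coloneqq\bigvee_{i\in[w]}q(0,i^{c})\lor\bigvee_{\langle j,N\rangle\in\Lambda_k}q(j,N),\\
\delta_k&\coloneqq q(2^{k}-4,1^{c})\lor\big(q(2^{k}-4,1^{c})\to\gamma_k\big),\\
\tau_{k,e}&\coloneqq\delta_k\lor\bigwedge_{p\in H\sm Z_e}q(2^{k}-2,N_p),\\
\theta_k&\coloneqq\eta(\tau_{k,1},\dots,\tau_{k,r}).
\end{align*}
An empty meet stands for $1$. Let $P$ be a marked scaffold with tower $T$. A valuation $v$ in $P^{\sharp}$ \textit{finds} $k$ if each of the terms $q(j,N)$ joined in $\gamma_k$ is refuted at some point of $T$.

\begin{Lemma}\label{Lem:NotFound}
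If $v$ does not find $k$, then $v(\theta_k)=P$.
\end{Lemma}

\begin{proof}
By assumption, $T\subseteq v(\gamma_k)$, whence $T\subseteq v(\delta_k)$. All points strictly above a tag belong to $T$. So if a tag refutes $q(2^{k}-4,1^{c})$, it does not refute $q(2^{k}-4,1^{c})\to\gamma_k$. It follows that $Y\subseteq v(\delta_k)\subseteq v(\tau_{k,e})$ for all $e$. By point 2 of Lemma \ref{Lem:Algebra}, the arguments of $\eta$ in $\theta_k$ take their values in a subalgebra that belongs to $\class{W}$. As $\class{W}\vDash\eta\thickapprox 1$, we are done.
\end{proof}

\begin{Lemma}\label{Lem:Found}
If $v$ finds $k$, then $k$ is one of the markers of $P$. Moreover, if $t$ is the top of this marker, then:
\begin{enumerate}[\normalfont 1.]
\item $\vv(q(j,N))=\dn y$ whenever $j\geq 1$ and $y\in Y$ has code $\langle t-j,N\rangle$.
\item $\theta_k$ is refuted at a point $\rho$ of the marker that lies above all the points that were present before the marker was added.
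\end{enumerate}
\end{Lemma}

\begin{proof}
Since $T$ is an upset, each $C_i$ meets $T$. Let $t$ and $\sigma$ be given by Lemma \ref{Lem:Reading}. Then
\begin{equation}\label{Eq:Present}
\langle t-j,\sigma[N]\rangle\in T\quad\text{for all }\langle j,N\rangle\in\Lambda_k .
\end{equation}
A point $\langle\ell,N\rangle$ of $T$ with $|N|=n+2$ is two tiers below the top of a marker. One with $|N|=n+3$ is five tiers above the bottom of a marker. Applying (\ref{Eq:Present}) to $L$ and $L'$, we see that $t$ is the top of a marker and $t-2^{k}+1$ is the bottom of a marker. So the $2^{k}$ tiers from the latter to the former are filled by consecutive markers, whose numbers of tiers are pairwise different powers of $2$. By the uniqueness of binary expansions, they are filled by the single marker $k$. In particular, $t\geq m+2$.

The only side point of $T$ in tier $t-2-2s$ is $\langle t-2-2s,J_s\rangle$. Hence (\ref{Eq:Present}) gives $\sigma[J_s]=J_s$ for all $s$. For $1\leq s<w-n$ we have
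\[
J_s\sm J_{s+1}=\{s\}\quad\text{and}\quad J_{s+1}\sm J_s=\{s+n+1\},
\]
and these singletons cover $[w]$. Thus $\sigma$ is the identity, and point 1 follows from Lemma \ref{Lem:Reading}.

To prove point 2, put $\ell\coloneqq t-2^{k}+4$. Each of the terms joined in $\gamma_k$ is refuted at a point of tier $\geq\ell+2$, so $a(\ell,2)$ refutes $\gamma_k$. By point 1, the term $q(2^{k}-4,1^{c})$ is refuted at $a(\ell,1)$, but not at $a(\ell,2)$. Consequently, $\delta_k$ is refuted at all points of tier $\ell-2$.

The side points $\langle\ell-2,N_p\rangle$ form a poset isomorphic to $H$, because $N_p\supseteq N_{p'}$ is equivalent to $p\leq p'$. We identify it with $H$, and let $\rho$ be its root. Then $H$ is a downset of $\up\rho$, and all its points refute $\delta_k$. By point 1, $\vv(q(2^{k}-2,N_p))=\dn p$ for $p\in H$. Therefore
\[
v(\tau_{k,e})\cap\up\rho=Z_e\cup(\up\rho\sm H)\quad\text{for all }e .
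\]
Since restriction and extension are homomorphisms,
\[
v(\theta_k)\cap\up\rho=\eta(Z_1,\dots,Z_r)\cup(\up\rho\sm H).
\]
This set does not contain $\rho$, as $\eta(Z_1,\dots,Z_r)\ne H$. Finally, the tier of $\rho$ exceeds by two the height of the scaffold to which the marker was added. Hence $\rho$ lies above all points of that scaffold.
\end{proof}

\begin{Lemma}\label{Lem:Standard}
If $k$ is the last marker of $P$, then some valuation in $P^{\sharp}$ finds $k$.
\end{Lemma}

\begin{proof}
Let $t$ be the height of $P$. The points $a(t,i)$ are maximal, so we can put $v(x_i)\coloneqq\{a(t,i)\}$. Then $C_i=\{a(t,i)\}$, and point 1 of Lemma \ref{Lem:Reading} applies with $\sigma$ the identity.
\end{proof}

\section{Structural completeness}

We can now prove the main result.

\begin{Theorem}\label{Thm:Main}
Let $\class{A}$ be a non-empty countable set of finitely generated algebras, contained in a proper variety of Brouwerian algebras. There are $2^{\aleph_0}$ varieties $\class{K}$ of Brouwerian algebras such that:
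\begin{enumerate}[\normalfont (i)]
\item $\class{K}$ is SC.
\item Every member of $\class{A}$ embeds into $\Fm_{\class{K}}(\omega)$.
\item $\class{K}$ is neither HSC nor locally finite.
\item If the members of $\class{A}$ are finite, then $\class{K}$ has the FMP.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use the notation of Section \ref{Sec:Markers} for a proper variety $\class{W}\supseteq\class{A}$. Let $I=\{k_0<k_1<\cdots\}$ be an infinite set of integers $\geq w$. We will construct a variety $\class{K}=\class{K}_I$ satisfying (i)--(iv), from which $I$ can be recovered.

A \textit{task} is a pair $\langle R,U\rangle$, where $R$ is a marked scaffold and $U\in R^{\sharp}$. For each $\A\in\class{A}$, fix a bare scaffold $R$ over $\A$, and call $\langle R,R\rangle$ an \textit{initial} task. Going through $I$ in increasing order, we assign to each $k\in I$ one task $\langle R_k,U_k\rangle$, which is either initial or was created at an earlier stage. Then we let $P_k$ be the result of adding the marker $k$ to $R_k$, and set
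\[
U_k^{+}\coloneqq U_k\cup(P_k\sm R_k),\qquad\C_k\coloneqq R_k^{\sharp}\res U_k,\qquad\G_k\coloneqq P_k^{\sharp}\res U_k^{+}.
\]
The tasks \textit{created} at this stage are the pairs $\langle P_k,U\rangle$ with $U\in P_k^{\sharp}$ and $U\subseteq U_k^{+}$. There are countably many of them, because $P_k^{\sharp}$ is finitely generated.

We arrange that every initial or created task is assigned to some $k\in I$. To this end, let list $0$ enumerate the initial tasks, and let list $a+1$ enumerate the tasks created at $k_a$, with repetitions allowed. Take a bijection $\pi\colon\omega^{2}\to\omega$ with $a\leq\pi(a,b)$, and assign to $k_{\pi(a,b)}$ the $b$th entry of list $a$. Finally, we define
\[
\class{K}\coloneqq\VVV(\{\G_k:k\in I\}).
\]

Observe that if $k$ is one of the markers of $P_j$, then $k\in I$, the scaffold $P_j$ is obtained from $P_k$ by adding zero or more markers, and
\begin{equation}\label{Eq:Nested}
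U_j^{+}\cap R_k\subseteq U_k .
\end{equation}
This follows by induction on $j$. It is clear if $j=k$. Otherwise the task assigned to $j$ was created at some $j'<j$, so $R_j=P_{j'}$ and $U_j\subseteq U_{j'}^{+}$. Then $k$ is a marker of $P_{j'}$ and $U_j^{+}\cap R_k=U_j\cap R_k\subseteq U_{j'}^{+}\cap R_k$.

We claim that $\C_k$ embeds into $\Fm_{\class{K}}(\omega)$ for every $k\in I$. Let $t$ be the height of $P_k$, and let $Y$ be the set of points of $R_k$ that have a code. For $y\in Y$ with code $\langle\ell,N\rangle$, put
\[
z_y\coloneqq U_k\sm\dn y\quad\text{and}\quad\varphi_y\coloneqq\theta_k\lor q(t-\ell,N).
\]
By Lemma \ref{Lem:Algebra}, the elements $z_y$ generate $\C_k$. To apply Lemma \ref{Lem:Test}, consider a valuation in some $\G_j$. It is the restriction to $U_j^{+}$ of a valuation $v$ in $P_j^{\sharp}$.

If $v$ does not find $k$, then $v(\varphi_y)=P_j$ for all $y$ by Lemma \ref{Lem:NotFound}. In this case we take the homomorphism $\C_k\to\G_j$ with constant value $1$.

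Suppose that $v$ finds $k$. By Lemma \ref{Lem:Found}, $k$ is a marker of $P_j$, and by the observation above its top is $t$. The same lemma gives $R_k\subseteq\vv(\theta_k)$ and $\vv(q(t-\ell,N))=\dn y$. Therefore
\[
v(\varphi_y)=P_j\sm\dn y\quad\text{for all }y\in Y.
\]
Extension from the downset $R_k$, followed by restriction to $U_j^{+}$, is a homomorphism $R_k^{\sharp}\to\G_j$. By (\ref{Eq:Nested}), its value at $V$ depends only on $V\cap U_k$. So it induces a homomorphism $f\colon\C_k\to\G_j$, given by
\[
f(V\cap U_k)=\big(V\cup(P_j\sm R_k)\big)\cap U_j^{+}.
\]
We have $f(z_y)=U_j^{+}\sm\dn y=v(\varphi_y)\cap U_j^{+}$, as required. If $j=k$, then $f$ is injective, since $U_k^{+}\cap R_k=U_k$. By Lemma \ref{Lem:Standard}, some valuation in $P_k^{\sharp}$ does find $k$. This proves the claim.

(i) Let $U$ be an element of $\G_k$. Then $\langle P_k,U\rangle$ is a task created at $k$, and it is assigned to some $k'\in I$. Hence $\G_k\res U=\C_{k'}$, which embeds into $\Fm_{\class{K}}(\omega)$. By Lemma \ref{Lem:Sufficient}, $\class{K}$ is SC.

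(ii) If $k$ is assigned the initial task of $\A\in\class{A}$, then $\C_k=R_k^{\sharp}$. By Lemma \ref{Lem:Algebra}, $\A$ embeds into this algebra.

(iii) Let $k\in I$, and let $t$ be the height of $P_k$. The upset $\up a(t-1,1)$ is contained in $U_k^{+}$ and consists of a root and $w-1$ maximal points. The restriction of $\G_k$ to it is its full algebra of upsets, into which $\Up(F)$ embeds by extension. So $\class{K}$ is not HSC by Lemma \ref{Lem:Fork}. Under a valuation that finds $k$, the terms $q(j,1^{c})$ with $1\leq j<2^{k}$ take pairwise different values in $\G_k$, by Lemma \ref{Lem:Found}. As $I$ is infinite, the free $w$-generated algebra of $\class{K}$ is infinite.

(iv) If the members of $\class{A}$ are finite, so are all the posets $P_k$ and the algebras $\G_k$.

It remains to recover $I$. If $k\in I$, then $\theta_k\thickapprox 1$ fails in $\G_k$ by Lemmas \ref{Lem:Standard} and \ref{Lem:Found}, since the marker $k$ is contained in $U_k^{+}$. If $k\geq w$ and $k\notin I$, no valuation in any $P_j^{\sharp}$ finds $k$ by Lemma \ref{Lem:Found}. Then $\theta_k\thickapprox 1$ holds in $\class{K}$ by Lemma \ref{Lem:NotFound}. Thus
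\[
I=\{k\geq w:\class{K}_I\nvDash\theta_k\thickapprox 1\},
\]
and the $2^{\aleph_0}$ choices of $I$ yield different varieties.
\end{proof}

\begin{Corollary}\label{Cor:Cofinal}
Let $\class{W}$ be a variety of Brouwerian algebras. The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\class{W}$ is proper.
\item $\class{W}$ is contained in an SC variety of Brouwerian algebras.
\item $\class{W}$ is contained in $2^{\aleph_0}$ SC varieties of Brouwerian algebras.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (i)$\Rightarrow$(iii), apply Theorem \ref{Thm:Main} to the finitely generated free algebras of $\class{W}$. Part (iii)$\Rightarrow$(ii) is trivial. Part (ii)$\Rightarrow$(i) is the known fact that the variety of all Brouwerian algebras is not SC \cite{Ci20,Mi76}.
\end{proof}

Every finite Brouwerian algebra generates a proper variety. Hence it belongs to an SC variety, and the only equations common to all SC varieties are those valid in all Brouwerian algebras.

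\begin{Corollary}\label{Cor:FMP}
There are $2^{\aleph_0}$ SC varieties of Brouwerian algebras with the FMP, and $2^{\aleph_0}$ without it.
\end{Corollary}

\begin{proof}
For the first statement, apply Theorem \ref{Thm:Main} to any finite algebra. For the second, by part (ii) of that theorem it is enough to find a finitely generated algebra that lies in a proper variety and is not residually finite.

The free one-generated Heyting algebra is infinite, and is an algebra of upsets of the Rieger--Nishimura ladder $Q$, which has no antichain of three elements \cite{ChZa97,Ni60}. Let $g\subseteq Q$ be its generator, and let $Q'$ be $Q$ with a new least element. Let $\B$ be the subalgebra of $\Up(Q')$ generated by $\emptyset$, $g$ and $Q$. It is infinite, since $\B\res Q$ is. Every element of $\B$ other than $1$ is included in $Q$, so every non-injective homomorphism from $\B$ sends $Q$ to $1$. Thus $\B$ is not residually finite. By Fact \ref{Fact:Incomparable}, $\B$ satisfies the equation $\varphi_{123}\thickapprox 1$ of Section \ref{Sec:Example}, which fails in $\Up(F)$. Hence $\VVV(\B)$ is proper.
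\end{proof}

The varieties constructed in Theorem \ref{Thm:Main} are not locally finite, and the proof does not provide finite axiomatizations for them. This leaves two questions.

\begin{problem}
Does every finite Brouwerian algebra belong to a finitely generated SC variety?
\end{problem}

\begin{problem}
Is it decidable whether a finite set of equations axiomatizes an SC variety of Brouwerian algebras?
\end{problem}

\section*{Appendix}

Let ${\bf IPC}^{+}$ be the $\langle\land,\lor,\to,1\rangle$-fragment of intuitionistic propositional logic. A \textit{positive logic} is a set of formulas in this language that includes ${\bf IPC}^{+}$ and is closed under substitution and modus ponens. A rule is \textit{admissible} in a positive logic ${\bf L}$ if ${\bf L}$ is closed under its substitution instances. It is \textit{derivable} if its conclusion follows from its premises and ${\bf L}$ by modus ponens.

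The logic ${\bf IPC}^{+}$ is algebraized by Brouwerian algebras in the sense of \cite{BP89}. The map that sends ${\bf L}$ to the variety axiomatized by the equations $\varphi\thickapprox 1$, with $\varphi\in{\bf L}$, is a dual isomorphism between the lattices of positive logics and of varieties of Brouwerian algebras. A rule $\varphi_1,\dots,\varphi_n/\psi$ is admissible (resp.\ derivable) in ${\bf L}$ exactly when the quasi-equation
\[
\varphi_1\thickapprox 1\;\&\;\cdots\;\&\;\varphi_n\thickapprox 1\Rightarrow\psi\thickapprox 1
\]
is admissible (resp.\ valid) in the corresponding variety.

In these terms, Theorem \ref{Thm:Example} provides a tabular positive logic that is structurally complete and has a structurally incomplete axiomatic extension. Corollary \ref{Cor:Cofinal} says that every positive logic other than ${\bf IPC}^{+}$ is an extension of $2^{\aleph_0}$ structurally complete positive logics. In particular, ${\bf IPC}^{+}$ is the intersection of the structurally complete positive logics, and all but countably many of these are not recursively axiomatizable.

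\begin{thebibliography}{99}

\bibitem{AC24}
P.~Aglian\`o and A.~Citkin.
\newblock Structural completeness in quasivarieties.
\newblock arXiv:2401.02754, 2024.

\bibitem{AU23}
P.~Aglian\`o and S.~Ugolini.
\newblock Structural and universal completeness in algebra and logic.
\newblock arXiv:2309.14151, 2023.

\bibitem{Be91}
C.~Bergman.
\newblock Structural completeness in algebra and logic.
\newblock In {\em Algebraic logic (Budapest, 1988)}, volume~54 of {\em Colloq. Math. Soc. J\'anos Bolyai}, pages 59--73. North-Holland, 1991.

\bibitem{BM23}
N.~Bezhanishvili and T.~Moraschini.
\newblock Hereditarily structurally complete intermediate logics: Citkin's theorem via duality.
\newblock {\em Studia Logica}, 111:147--186, 2023.

\bibitem{BP89}
W.~J. Blok and D.~Pigozzi.
\newblock {\em Algebraizable logics}, volume 396 of {\em Mem. Amer. Math. Soc.}
\newblock A.M.S., 1989.

\bibitem{BS81}
S.~Burris and H.~P. Sankappanavar.
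\newblock {\em A course in universal algebra}.
\newblock Springer, 1981.

\bibitem{ChZa97}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal Logic}, volume~35 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1997.

\bibitem{Ci78}
A.~Citkin.
\newblock On structurally complete superintuitionistic logics.
\newblock {\em Soviet Mathematics Doklady}, 19:816--819, 1978.

\bibitem{Ci20}
A.~Citkin.
\newblock Hereditarily structurally complete positive logics.
\newblock {\em The Review of Symbolic Logic}, 13(3):483--502, 2020.

\bibitem{Fi74}
K.~Fine.
\newblock An ascending chain of S4 logics.
\newblock {\em Theoria}, 40:110--116, 1974.

\bibitem{Ja68}
V.~A. Jankov.
\newblock Constructing a sequence of strongly independent superintuitionistic propositional calculi.
\newblock {\em Soviet Mathematics Doklady}, 9:806--807, 1968.

\bibitem{Mi76}
G.~E. Mints.
\newblock Derivability of admissible rules.
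\newblock {\em Journal of Soviet Mathematics}, 6:417--421, 1976.

\bibitem{Mo19}
T.~Moraschini.
\newblock Varieties of positive modal algebras and structural completeness.
\newblock {\em The Review of Symbolic Logic}, 12(3):557--588, 2019.

\bibitem{Ni60}
I.~Nishimura.
\newblock On formulas of one variable in intuitionistic propositional calculus.
\newblock {\em The Journal of Symbolic Logic}, 25:327--331, 1960.

\bibitem{Pr72}
T.~Prucnal.
\newblock On the structural completeness of some pure implicational propositional calculi.
\newblock {\em Studia Logica}, 30:45--52, 1972.

\bibitem{Pr76}
T.~Prucnal.
\newblock Structural completeness of Medvedev's propositional calculus.
\newblock {\em Reports on Mathematical Logic}, 6:103--105, 1976.

\bibitem{Ry97}
V.~V. Rybakov.
\newblock {\em Admissibility of logical inference rules}, volume 136 of {\em Studies in Logic}.
\newblock Elsevier, 1997.

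\end{thebibliography}

\end{document}
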